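\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Spectral gap by exchanging two radii]{\bf Spectral gap for spherically symmetric log-concave probability measures, by exchanging two radii}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Spectral gap; Poincar\'e inequality; Log-concave probability measure; Symmetrization.}

\subjclass[2020]{60E15, 39B62, 26D10, 60J60.}

\begin{abstract}
Bonnefont, Joulin and Ma proved that if a probability measure on $\R^n$ ($n\geq 2$) has density proportional to $e^{-V(\Vert x\Vert)}$ with $V$ convex, then the product of its spectral gap and its second moment belongs to $[n-1,n]$. We give an elementary proof of this theorem. The radial estimate on which it rests is obtained by one integration by parts, the exchange of two independent copies of the radius, and the inequality $2uv-u^2\leq v^2$. No semigroup or eigenfunction of the radial dynamics is involved.
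\end{abstract}

\maketitle

\section{Introduction}

A probability measure $\mu$ on $\R^n$ with density proportional to $e^{-V}$ is reversible for the diffusion operator $\LL_\mu=\Delta-\nabla V\cdot\nabla$. The rate at which this diffusion reaches equilibrium in $L^2(\mu)$ is the spectral gap $\lambda_1(-\LL_\mu)$, which is also the largest constant $\lambda$ in the Poincar\'e inequality
\begin{equation}
\label{eq:poincare}
\lambda \Var_\mu(f)\leq \int_{\R^n}\Vert\nabla f\Vert^2\,d\mu ,\qquad f\in\CC_0^\infty(\R^n).
\end{equation}
We take \eqref{eq:poincare} as its definition, and refer to \cite{BGL} for the general theory.

When the potential is convex and radial, the spectral gap is essentially determined by the second moment
$$
m_2:=\int_{\R^n}\Vert x\Vert^2\,\mu(dx).
$$
This was discovered by Bobkov \cite{bobkov}, who placed it between $n/(13m_2)$ and $n/m_2$ and thereby settled the KLS conjecture \cite{KLS} for such measures. Bonnefont, Joulin and Ma then brought the two bounds within a factor $n/(n-1)$ of each other.

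\begin{thm}[Bonnefont-Joulin-Ma {\cite[Theorem 1.2]{BJM}}]
\label{theo:main}
Let $n\geq 2$ and let $V$ be a convex function on an open interval $I\subset(0,+\infty)$. Let $\mu$ be a probability measure on $\R^n$ with density proportional to $e^{-V(\Vert x\Vert)}$ on $\{\Vert x\Vert\in I\}$ and zero elsewhere. Then
$$
\frac{n-1}{\int_{\R^n}\Vert x\Vert^2\,\mu(dx)}\leq\lambda_1(-\LL_\mu)\leq\frac{n}{\int_{\R^n}\Vert x\Vert^2\,\mu(dx)} .
$$
\end{thm}

The statement in \cite{BJM} is the case of a smooth $V$ on $I=(0,+\infty)$. The extension to centered balls with Neumann conditions, also noted there, is the case $I=(0,b)$. Our purpose is to give a simpler proof, which treats all these cases at once.

The proof in \cite{BJM} has two parts. The first, a refinement of Bobkov's argument, is a short reduction to the law $\nu$ of the radius. We keep it, and reproduce it in full. The difficulty lies in the second part, the estimate $\lambda_1(-\LL_\nu)\geq (n-1)/m_2$. Writing $e^{-U}$ for the density of $\nu$, it is deduced there from the harmonic mean bound
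\begin{equation}
\label{eq:harmonic}
\lambda_1(-\LL_\nu)\geq\left(\int_I\frac{d\nu}{U''}\right)^{-1},
\end{equation}
which comes from the work of Bonnefont and Joulin \cite{BJ} on intertwinings between diffusion and Feynman-Kac semigroups. Bounds of this form are due to Veysseire \cite{veysseire}, who gave a coupling proof and an analytic proof on compact manifolds. Kolesnikov and Milman \cite[Section 4]{KM} extended them to manifolds with convex boundary. The shortest earlier route to \eqref{eq:harmonic} that we know of is the analytic one, in which Bochner's formula for a first eigenfunction is combined with the Poincar\'e inequality for its derivative. Since the radial drift is singular and an eigenfunction is not given a priori, this route also calls for some spectral theory and an approximation argument.

Here the radial inequality is checked directly on the test function. The closest earlier argument is the proof by Brascamp and Lieb \cite[Theorem 4.1]{BL} of their variance inequality on the line: one divides $g-g(s)$ by $U'$, where $s$ is the mode of $\nu$, integrates by parts and completes a square. For the radial measure, their inequality yields
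$$
(n-1)\Var_\nu(g)\leq\int_I r^2g'(r)^2\,\nu(dr),
$$
and the whole problem is to replace the weight $r^2$ by its mean $m_2$. A theorem of Milman \cite{milman} permits such a replacement, as used for instance in \cite{BC}, but at the cost of a numerical factor. Our observation is that the base point $s$ may be drawn at random from $\nu$. The term that produces the weight is then unchanged in mean when $r$ and $s$ are exchanged. The weight $r^2$ thus becomes $s^2$, which integrates to $m_2$ by independence. We have not met this step in the literature.

The paper is organized as follows. Section \ref{sect:prelim} recalls two standard facts, and Section \ref{sect:proof} contains the proof of Theorem \ref{theo:main}. The last two sections are complements: Section \ref{sect:ex} tests the constants on examples, and Section \ref{sect:beyond} recovers the general bound \eqref{eq:harmonic} by the same exchange.

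\section{Preliminaries}
\label{sect:prelim}

\subsection{Polar coordinates}
Let $\sigma_{n-1}$ be the uniform probability measure on the unit sphere $\s^{n-1}$. Under $\mu$, the direction $\theta=x/\Vert x\Vert$ has law $\sigma_{n-1}$ and is independent of the radius $r=\Vert x\Vert$. The law $\nu$ of the radius has density $e^{-U}$ on $I$, where $U$ is the convex function
\begin{equation}
\label{eq:U}
U(r):=V(r)-(n-1)\log r+\mathrm{const}.
\end{equation}
The only result quoted in the proof is the classical Poincar\'e inequality on the sphere (see for instance \cite{BGL}): for every smooth function $h$ on $\s^{n-1}$,
\begin{equation}
\label{eq:sphere}
(n-1)\Var_{\sigma_{n-1}}(h)\leq\int_{\s^{n-1}}\Vert\nabla_{\s^{n-1}}h\Vert^2\,d\sigma_{n-1}.
\end{equation}

\subsection{Integration by parts}
Let $p=e^{-U}$ be the density of a probability measure $\nu$ on an open interval $I$, with $U$ convex. If $U$ is not smooth, it is still locally Lipschitz and $U'$ denotes its right derivative. The function $U$ is bounded below near a finite endpoint of $I$, and grows at least linearly towards an infinite one because $p$ is integrable. Hence $p$ is bounded and $\nu$ has finite moments. As $p'$ changes sign at most once, we also have $\int_I|U'|\,d\nu=\int_I|p'|\,dr\leq2\sup p<+\infty$.

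Now let $\varphi\in\CC^1(I)$ be bounded, with $\varphi'$ bounded above, and suppose that $(r-s)\varphi(r)\geq0$ on $I$ for some $s\in I$. For $\alpha<s<\beta$ in $I$,
$$
\int_\alpha^\beta(\varphi'-U'\varphi)\,d\nu=\varphi(\beta)p(\beta)-\varphi(\alpha)p(\alpha)\geq0 .
$$
Letting $(\alpha,\beta)$ increase to $I$, we get
\begin{equation}
\label{eq:ipp}
\int_I U'\varphi\,d\nu\leq\int_I\varphi'\,d\nu .
\end{equation}

\section{Preparation and proof of Theorem \ref{theo:main}}
\label{sect:proof}

\subsection{Spectral gap estimate for the radial part}

\begin{lem}[Radial estimate]
\label{lemme:radial}
Under the assumptions of Theorem \ref{theo:main}, every $g\in\CC_0^\infty(\R)$ satisfies
$$
(n-1)\Var_\nu(g)\leq m_2\int_I(g')^2\,d\nu .
$$
\end{lem}

\begin{proof}
For $r,s\in I$, set
$$
q(r,s):=\frac{g(r)-g(s)}{1/s-1/r},\qquad \Phi(r,s):=\frac{(g(r)-g(s))^2}{1/s-1/r}.
$$
Both functions extend smoothly to the diagonal, since $q=rs\int_0^1g'(s+t(r-s))\,dt$ and $\Phi=(g(r)-g(s))\,q$. Both are bounded, since $|q|\leq\sup_t t^2|g'(t)|$ by Cauchy's mean value theorem. Moreover $q$ is symmetric, $\Phi$ is antisymmetric, and $(r-s)\Phi\geq0$. Differentiating the quotient gives
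\begin{equation}
\label{eq:derivative}
\partial_r\Phi=2q\,g'(r)-\frac{q^2}{r^2},
\end{equation}
which is bounded above. Thus \eqref{eq:ipp} applies to $\Phi(\cdot,s)$ for each $s\in I$. Finally $V'$ is non-decreasing, so that $(V'(r)-V'(s))\,\Phi\geq0$, and by \eqref{eq:U} this reads
\begin{equation}
\label{eq:convex}
(n-1)\,(g(r)-g(s))^2\leq(U'(r)-U'(s))\,\Phi .
\end{equation}

Let $R$ and $S$ be independent with law $\nu$, and evaluate $q$ and $\Phi$ at $(R,S)$. Since $\Var_\nu(g)=\frac12\,\E[(g(R)-g(S))^2]$, we have
\begin{align*}
(n-1)\Var_\nu(g)
&\leq\tfrac12\,\E\big[(U'(R)-U'(S))\,\Phi\big] &&\text{by \eqref{eq:convex}}\\
&=\E\big[U'(R)\,\Phi\big] &&\text{as $\Phi$ is antisymmetric}\\
&\leq\E\big[2q\,g'(R)-q^2/R^2\big] &&\text{by \eqref{eq:ipp} and \eqref{eq:derivative}}\\
&=\E\big[2q\,g'(R)-q^2/S^2\big] &&\text{as $q$ is symmetric}\\
&\leq\E\big[S^2g'(R)^2\big] &&\text{as $(q/S-Sg'(R))^2\geq0$.}
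\end{align*}
By independence, the last expectation equals $m_2\int_I(g')^2\,d\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
It remains to add the angular variable, which we do as in \cite{bobkov,BJM}.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $f\in\CC_0^\infty(\R^n)$. Put $g_\theta(r):=f(r\theta)$ and $h(\theta):=\int_Ig_\theta\,d\nu$. Conditioning on the direction gives
$$
\Var_\mu(f)=\int_{\s^{n-1}}\Var_\nu(g_\theta)\,\sigma_{n-1}(d\theta)+\Var_{\sigma_{n-1}}(h).
$$
We have $g_\theta'(r)=\theta\cdot\nabla f(r\theta)$. If $\Pi_{\theta^\bot}$ is the orthogonal projection onto $\theta^\bot$, the Cauchy-Schwarz inequality yields
$$
\Vert\nabla_{\s^{n-1}}h(\theta)\Vert^2
=\left\Vert\int_I r\,\Pi_{\theta^\bot}\nabla f(r\theta)\,\nu(dr)\right\Vert^2
\leq m_2\int_I\Vert\Pi_{\theta^\bot}\nabla f(r\theta)\Vert^2\,\nu(dr).
$$
Applying Lemma \ref{lemme:radial} to each $g_\theta$ and \eqref{eq:sphere} to $h$, we obtain
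$$
(n-1)\Var_\mu(f)\leq m_2\int_{\R^n}\Big(|\theta\cdot\nabla f|^2+\Vert\Pi_{\theta^\bot}\nabla f\Vert^2\Big)\,d\mu
=m_2\int_{\R^n}\Vert\nabla f\Vert^2\,d\mu ,
$$
which is the lower bound.

For the upper bound, take $f(x)=x_1\chi(x/k)$ in \eqref{eq:poincare}, where $\chi\in\CC_0^\infty(\R^n)$ equals $1$ near the origin. As $k\to+\infty$, dominated convergence shows that the variance tends to $\Var_\mu(x_1)=m_2/n$ and the energy to $1$.
\end{proof}

\section{Examples}
\label{sect:ex}

Neither constant can be improved under the hypotheses of Theorem \ref{theo:main}.

\subsection{The Gaussian measure}
For $V(r)=r^2/2$ on $(0,+\infty)$, we have $m_2=n$ and, as is well known, $\lambda_1(-\LL_\mu)=1$. The upper bound is attained.

\subsection{Uniform measure on a thin shell}
Let $V\equiv0$ on $I=(1,b)$, and let $f\in\CC_0^\infty(\R^n)$ coincide with $\theta_1=x_1/\Vert x\Vert$ on the shell. Then $\Var_\mu(f)=1/n$, while $\Vert\nabla f\Vert^2\leq1-\theta_1^2$ on the shell, so that $\lambda_1(-\LL_\mu)\leq n-1$. Since $m_2\leq b^2$,
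$$
n-1\leq m_2\,\lambda_1(-\LL_\mu)\leq(n-1)\,b^2 ,
$$
and the lower bound is approached as $b\to1$. These measures are not log-concave on $\R^n$, so the example says nothing about the best constant in that smaller class.

\section{Beyond the radial case}
\label{sect:beyond}

The function $-1/r$ plays no special role in Lemma \ref{lemme:radial}. Let $\nu$ be any probability measure with density $e^{-U}$ on an open interval $I\subset\R$, where $U$ is smooth and $U''>0$. Given a smooth function $g$ whose derivative has compact support in $I$, set
$$
q(r,s):=\frac{g(r)-g(s)}{U'(r)-U'(s)},\qquad\Phi(r,s):=(g(r)-g(s))\,q(r,s).
$$
As before, $q$ is smooth and symmetric, and it is bounded by $\sup_I|g'|/U''$. Moreover $(r-s)\Phi\geq0$ and $\partial_r\Phi=2q\,g'(r)-q^2U''(r)$. Hence \eqref{eq:ipp} gives
$$
\Var_\nu(g)=\E\big[U'(R)\,\Phi\big]\leq\E\big[2q\,g'(R)-q^2U''(R)\big]=\E\big[2q\,g'(R)-q^2U''(S)\big].
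$$
Completing the square before the exchange, or after it, yields respectively
$$
\Var_\nu(g)\leq\int_I\frac{(g')^2}{U''}\,d\nu
\qquad\text{and}\qquad
\Var_\nu(g)\leq\int_I\frac{d\nu}{U''}\,\int_I(g')^2\,d\nu .
$$
The first is the Brascamp-Lieb inequality, and the second is the Poincar\'e inequality expressed by \eqref{eq:harmonic}.

\end{document}
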